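\documentclass{amsart}

\usepackage{amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\del}{\partial}
\newcommand{\into}{\hookrightarrow}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BM}{\mathrm{BM}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Logarithmic comparison for normal singularities]{Logarithmic comparison theorem versus rational smoothness for normal singularities}
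\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An isolated hypersurface singularity of dimension at least two satisfies the logarithmic comparison theorem exactly if it is quasihomogeneous and its link is a rational homology sphere.
We show that the comparison theorem forces any normal space, of arbitrary codimension and with arbitrary singular locus, to be a rational homology manifold.
We deduce that the above characterization is valid for all isolated complete intersection singularities of dimension at least two and for all nonrational isolated normal Gorenstein singularities.
For locally quasihomogeneous normal hypersurfaces, rational smoothness is also sufficient in the log canonical case, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

Consider a reduced hypersurface $D$ in a complex manifold $X$ of dimension $n+1$, and write $j\colon U\into X$ for the inclusion of its complement.
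By Grothendieck \cite{Gro66}, the complex $\Omega_X^\bullet(*D)$ of forms with poles along $D$ represents $\RR j_*\CC_U$.
Since the work of Griffiths \cite{Gri69} one has asked which poles are really needed.
If $D$ has normal crossings then logarithmic poles suffice, and this is the basis of Deligne's mixed Hodge theory \cite{Del71}.

For any $D$, K.~Saito \cite{Sai80} calls a form $\alpha$ logarithmic if $\alpha$ and $d\alpha$ have at most simple poles along $D$.
The logarithmic comparison theorem for $D$ is the statement that
\begin{equation}\label{lct}
\Omega^\bullet(\log D)\into\Omega^\bullet_X(*D)
\end{equation}
is a quasi-isomorphism.
It holds for locally quasihomogeneous free divisors \cite{CNM96} and for hyperplane arrangements \cite{Bat24}.
For plane curves it characterizes quasihomogeneity \cite{CMNC02}.
The conjecture that it forces strong Euler homogeneity of free divisors has been disproved recently \cite{LZ26}.
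Here and below, quasihomogeneity refers to strictly positive weights.

For isolated singularities the answer is known.

\begin{thm}[Holland, Mond; Schulze; Bath, M.~Saito]\label{known}
An isolated hypersurface singularity of dimension $n\ge2$ satisfies the logarithmic comparison theorem if and only if it is quasihomogeneous and its link is a $\QQ$-homology sphere.
\end{thm}

The quasihomogeneous case is due to Holland and Mond \cite{HM98}.
Schulze \cite[Thm.~2]{Sch10} proved that quasihomogeneity is necessary under conditions on the Gauss--Manin system, for instance if $1$ is not an eigenvalue of the monodromy.
Bath and M.~Saito \cite[Cor.~1]{BS22} removed these conditions by means of a theorem of Torrelli on $\calD$-modules.

Our subject is the same problem for arbitrary normal singularities.
They need not be isolated, and they need not be hypersurfaces.
Let $Y$ be a normal complex space of pure dimension $n$ with regular locus $Y^\circ$.
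Denote by $\Omega_Y^{[\bullet]}$ the complex of reflexive forms, that is, the direct image of $\Omega^\bullet_{Y^\circ}$, and set
\[
\calK_Y:=\DD_Y[-2n],
\]
where $\DD_Y$ is the topological dualizing complex with coefficients in $\CC$.
One calls $Y$ rationally smooth, or a $\QQ$-homology manifold, if its local homology with rational coefficients at each point is that of $\CC^n$.
Equivalently, the fundamental class $\CC_Y\to\calK_Y$ is a quasi-isomorphism.
For an isolated singularity this means that the link is a $\QQ$-homology sphere.

Our main result says that the topological condition in Theorem~\ref{known} is always necessary.
It assumes no homogeneity and nothing about the singular locus.

\begin{thm}\label{main}
For a normal complex space $Y$ of pure dimension $n$, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item\label{ma} $\Omega_Y^{[\bullet]}\cong\calK_Y$ in the derived category of sheaves of $\CC$-vector spaces;
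\item\label{mb} $Y$ is rationally smooth and $\Omega_Y^{[\bullet]}$ is a resolution of $\CC_Y$.
\end{enumerate}
If $Y=D$ is a hypersurface in $X$ then they are equivalent to the logarithmic comparison theorem for $D$.
In particular, a normal hypersurface satisfying the logarithmic comparison theorem is rationally smooth.
\end{thm}

Thus \eqref{ma} is the intrinsic form of \eqref{lct}, and we refer to it as the comparison theorem for $Y$.
With this terminology, Theorem~\ref{known} extends to any codimension.

\begin{thm}\label{iso}
Let $(Y,0)$ be a normal isolated singularity of dimension $n\ge2$.
Assume that it is a complete intersection, or that it is Gorenstein and not rational.
Then the comparison theorem holds for $Y$ near $0$ if and only if $(Y,0)$ is quasihomogeneous and its link is a $\QQ$-homology sphere.
\end{thm}

Related criteria for quasihomogeneity, in terms of differential forms or of Milnor and Tjurina numbers, are due to K.~Saito \cite{Sai71} for hypersurfaces, to Wahl \cite{Wah85} for Gorenstein surfaces, and to Vosegaard \cite{Vos02} for complete intersections.
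The exactness of $\Omega_Y^{[\bullet]}$ has been studied in \cite{CF02,GKP14}.

For nonisolated singularities, Theorem~\ref{known} suggests that rational smoothness and local quasihomogeneity together should be sufficient.
This is true in the log canonical case, where we obtain a criterion that does not even require normality.
If $D$ is quasihomogeneous at $x$, with polynomial equation $f$, then $(\RR^pj_*\CC_U)_x$ is the cohomology of the affine variety $\{f\ne0\}$.
As such it carries Deligne's Hodge filtration $F$.

\begin{thm}\label{lc}
Let $D$ be locally quasihomogeneous and let the pair $(X,D)$ be log canonical.
Then, for all $p$ and all $x\in D$, the inclusion \eqref{lct} induces an isomorphism
\[
\calH^p(\Omega^\bullet(\log D))_x\cong F^p(\RR^pj_*\CC_U)_x.
\]
So the logarithmic comparison theorem holds if and only if $F^p$ is always the whole of $(\RR^pj_*\CC_U)_x$.
For normal $D$, it holds if and only if $D$ is rationally smooth.
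\end{thm}

Without log canonicity, the expected converse is false.

\begin{thm}\label{exa}
For $\varepsilon\in\CC$, let $D_\varepsilon\subseteq\CC^5$ be defined by
\[
f_\varepsilon=x_1(y_1^3-y_1^2y_2)+x_2(y_1y_2^2+y_2^3)+\varepsilon uy_1^2y_2+u^7.
\]
The hypersurfaces $D_\varepsilon$ are normal, locally quasihomogeneous, rationally smooth, and homeomorphic to each other.
The $\calD$-module $\calO(*D_\varepsilon)$ is generated by $1/f_\varepsilon$.
The logarithmic comparison theorem holds for $D_\varepsilon$ if and only if $\varepsilon=0$.
\end{thm}

By \cite[Thm.~2]{BS22}, a tame locally quasihomogeneous divisor satisfies the logarithmic comparison theorem exactly if $1/f$ generates $\calO(*D)$, that is, if $-1$ is the only integer root of the Bernstein--Sato polynomial.
Theorem~\ref{exa} shows that tameness cannot be omitted there.

We do not obtain a characterization for all hypersurfaces.
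Nor does our method decide whether Theorem~\ref{iso} holds for rational Gorenstein singularities that are not complete intersections.

Section~\ref{vf} collects what we need about vector fields.
Theorem~\ref{main} is proved in Section~\ref{res}, and Theorems~\ref{iso}, \ref{lc}, and \ref{exa} in Section~\ref{inv}.

\section{Vector fields}\label{vf}

In this section $(Y,0)\subseteq(\CC^e,0)$ is a normal isolated singularity of dimension $n\ge2$ which is not smooth, and the embedding is minimal.
Its local ring is denoted by $(\calO,\mm)$.
Since $\calO$ is normal, a holomorphic vector field on $Y^\circ$ is a derivation of $\calO$.
Its flow fixes the singular point, so it preserves $\mm$.
If $Y$ is Gorenstein then $\Omega^{[n]}_{Y,0}$ is free of rank one, and we call any generator a volume form.

The following statement plays the role of the trace computation in \cite[\S2]{Sch10}.

\begin{prp}\label{action}
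If $Y$ is Gorenstein and has a volume form $\omega\in d\Omega_{Y,0}^{[n-1]}$ then, in suitable coordinates, $Y$ is invariant under a nontrivial diagonal action of $\CC^*$ on $\CC^e$.
\end{prp}

\begin{proof}
Any $(n-1)$-form on $Y^\circ$ is the contraction of $\omega$ with a vector field.
So there is a derivation $\delta$ of $\calO$ with
\[
\Lie_\delta\omega=d\iota_\delta\omega=\omega.
\]
Let $M:=\Omega^n_{Y,0}$ be the module of K\"ahler $n$-forms.
The natural map $M\to\calO\omega$ is nonzero and commutes with $\Lie_\delta$.

Suppose that $\delta$ is nilpotent on $\mm/\mm^2$.
Then it is nilpotent on each $\mm^i/\mm^{i+1}$, and $\Lie_\delta$ is nilpotent on $M/\mm M=\bigwedge^n(\mm/\mm^2)$.
Hence $\Lie_\delta$ is nilpotent on $M/\mm^kM$ for all $k$.
On $\calO\omega/\mm^k\omega\cong\calO/\mm^k$, however, it acts by the invertible operator $\delta+1$.
So $M$ maps to $\bigcap_k\mm^k\omega=0$, a contradiction.

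It follows that the image $G$ of $\Aut(Y,0)$ in $\GL(\mm/\mm^2)$ contains a one-parameter subgroup which is not unipotent.
Isolated singularities are algebraic by \cite[Thm.~3.8]{Art69}.
For an algebraic singularity, $G$ is an algebraic group, and a Levi subgroup of $G$ lifts to $\Aut(Y,0)$ by a theorem of Hauser and M\"uller \cite{HM89}.
The lift acts linearly in a suitable minimal embedding \cite{Mul86}.
In our case this reductive group has positive dimension, so it contains $\CC^*$.
\end{proof}

If all weights of the action are positive, or all are negative, then $Y$ is quasihomogeneous.
Otherwise, after possibly inverting the action, the weights $\lambda_i$ of the coordinates $x_i$ can be arranged as
\begin{equation}\label{mixed}
\lambda_1\ge\dots\ge\lambda_e,\quad\lambda_1>0\ge\lambda_e.
\end{equation}
This situation is very restrictive.
Part \eqref{ci} below goes back to Scheja and Wiebe \cite{SW77}, and results of type \eqref{gor} can be found in \cite{FZ03}.
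We include direct proofs.

\begin{prp}\label{signs}
Assume that $Y$ is invariant under a diagonal $\CC^*$-action with weights \eqref{mixed}.
\begin{enumerate}[(a)]
\item\label{ci} If $Y$ is a complete intersection then it is a hypersurface.
\item\label{gor} If $Y$ is Gorenstein then it is rational.
\end{enumerate}
\end{prp}

\begin{proof}
\eqref{ci}
Choose minimal equations $f_1,\dots,f_r$ of $Y$ which are homogeneous of weights $d_1,\dots,d_r$.
They have order at least $2$, and their Jacobian matrix has rank $r$ on $Y\setminus\{0\}$.

Let $V_{\ge0}$ be the subspace where all coordinates of negative weight vanish.
If $Y\cap V_{\ge0}=\{0\}$ then $\calO$ is finite over the power series ring in these coordinates.
The homogeneous elements of nonnegative weight in $\calO$ then span a space of finite dimension.
This is impossible, as it contains all powers of $x_1$.
So $Y\cap V_{\ge0}\ne\{0\}$, and for each $k$ some $\del_if_k$ is nonzero on $V_{\ge0}$.
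This yields $d_k\ge\lambda_i\ge\lambda_e$.
The same argument with opposite signs and the powers of $x_e$ yields $d_k\le\lambda_1$.

Let $V_+$ and $V_-$ be the coordinate subspaces of weight $\lambda_1$ and $\lambda_e$, and $e_+$ and $e_-$ their dimensions.
As $d_k<2\lambda_1$, all $f_k$ vanish on $V_+$, that is, $V_+\subseteq Y$.
So for each $k$ some $\del_if_k$ is nonzero on $V_+$, and this requires
\begin{equation}\label{plus}
d_k-\lambda_i\ge\lambda_1.
\end{equation}
In particular $d_k\ge\lambda_1+\lambda_e>\lambda_e$, which implies $V_-\subseteq Y$.
So for each $k$ some $\del_if_k$ is nonzero on $V_-$, and this requires
\begin{equation}\label{minus}
d_k-\lambda_i\le\lambda_e.
\end{equation}
Therefore $d_k=\lambda_1+\lambda_e$ for all $k$.
Now \eqref{plus} forces $\lambda_i=\lambda_e$, and \eqref{minus} forces $\lambda_i=\lambda_1$.

On $V_\pm$ the Jacobian matrix thus reduces to an $r\times e_\mp$-matrix whose rank drops below $r$ exactly at the origin.
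The codimension bound for determinantal loci gives $e_\pm\le e_\mp-r+1$.
Adding the two inequalities, we find $r\le1$.

\eqref{gor}
Choose a homogeneous volume form $\omega$, say of weight $c$.
If $\lambda_e<0$ then we may invert the action and assume that $c\ge0$.
If $\lambda_e=0$ then we claim that $c>0$.
Indeed, the map $x\mapsto\lim_{t\to0}t\cdot x$ preserves $Y$ and $x_e$, so there is a fixed point $y\in Y^\circ$.
The weights on the cotangent space of $Y$ at $y$ are nonnegative, and their sum is $c$.
They are not all zero since the action on $Y^\circ$ is nontrivial.

Let $\nu$ be the measure $|\omega\wedge\overline\omega|$ on $Y^\circ$, and let $\phi$ be the action of $2\in\CC^*$, so that $\phi^*\nu=4^c\nu$.
For a small closed polydisc $\Delta$ of radius $\rho$, set
\[
S:=\{x\in Y\cap\Delta\mid\phi(x)\notin\Delta\},\quad S_k:=\{x\in S\mid|x_e|\le2^{k\lambda_e}\rho\}.
\]
The set $S$ is relatively compact in $Y^\circ$.
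If $x\in Y\cap\Delta$ and $x_1\ne0$ then the iterates of $x$ leave $\Delta$.
The last one before they do so is $\phi^k(x)\in S_k$ for some $k\ge0$.
Hence
\[
\nu(Y^\circ\cap\Delta)\le\sum_{k\ge0}4^{-ck}\nu(S_k).
\]
This is finite if $c>0$.
If $c=0$ then $\lambda_e<0$, and the sum is at most
\[
\int_S\bigl(1+\log_2(\rho/|x_e|)\bigr)\,d\nu<\infty.
\]
So $\omega$ is square integrable and extends holomorphically to any resolution.
Since $Y$ is Cohen--Macaulay, it is rational by Kempf's criterion \cite[Lem.~5.12]{KM98}.
\end{proof}

Combining the two propositions, we obtain the following.

\begin{cor}\label{exact}
Let $Y$ be a complete intersection, or Gorenstein and not rational.
If $\calH^n(\Omega_Y^{[\bullet]})_0=0$ then $Y$ is quasihomogeneous or a hypersurface.\qed
\end{cor}

\section{Logarithmic residues}\label{res}

In this section we prove Theorem~\ref{main}.
The idea is that reflexive forms can be multiplied, and that a product on $\calK_Y$ conflicts with Poincar\'e duality on the links unless these are $\QQ$-homology spheres.

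Clearly \eqref{mb} implies \eqref{ma}.
For the converse, recall that
\[
\HH^k(V,\calK_Y)=H^\BM_{2n-k}(V;\CC)
\]
is the Borel--Moore homology of an open set $V\subseteq Y$.
Fix a Whitney stratification of $Y$ with connected strata.
The set of points where $\CC_Y\to\calK_Y$ is not a quasi-isomorphism on stalks is a union of strata.
Assume that it is not empty.
Let $\Sigma$ be one of its strata of maximal dimension, say $n-m$ where $m\ge1$, and let $y\in\Sigma$.

Then $y$ has arbitrarily small open neighborhoods
\[
V\cong\mathbb{R}^{2(n-m)}\times\operatorname{cone}(L),
\]
where $L$ is the link of $\Sigma$ and $V\cap\Sigma$ corresponds to the vertex of the open cone.
All strata meeting $V^*:=V\setminus\Sigma$ have larger dimension than $\Sigma$, so $V^*$ is rationally smooth.
It is connected because $Y$ is normal.
Therefore $L$ is a compact connected oriented $\QQ$-homology manifold of real dimension $2m-1$, and the cup product
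\begin{equation}\label{pd}
H^k(L;\CC)\times H^{2m-1-k}(L;\CC)\to H^{2m-1}(L;\CC)\cong\CC
\end{equation}
is a perfect pairing.

The product structure of $V$ shows that
\begin{equation}\label{stalk}
\calH^k(\calK_Y)_y=\HH^k(V,\calK_Y)=\widetilde H_{2m-1-k}(L;\CC).
\end{equation}
In particular, as $L$ is connected,
\begin{equation}\label{top}
\HH^{2m-1}(V,\calK_Y)=0.
\end{equation}
Moreover, the exact sequence
\[
\HH^k(V,\calK_Y)\to\HH^k(V^*,\calK_Y)\to H^\BM_{2n-k-1}(V\cap\Sigma;\CC)
\]
shows that restriction to $V^*$ is surjective in all degrees $k\ne2m-1$.

Now assume \eqref{ma}.
Then this surjectivity and \eqref{top} hold with $\Omega_Y^{[\bullet]}$ in place of $\calK_Y$.
The wedge product makes $\Omega_Y^{[\bullet]}$ a sheaf of differential graded algebras with $\calH^0=\CC_Y$.
On $V^*$ its other cohomology sheaves vanish, so the inclusion of the subalgebra $\CC_Y$ is a quasi-isomorphism there.
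Thus restriction is a ring homomorphism
\[
\HH^\bullet(V,\Omega_Y^{[\bullet]})\to\HH^\bullet(V^*,\Omega_Y^{[\bullet]})=H^\bullet(V^*;\CC)=H^\bullet(L;\CC).
\]
It is surjective in degrees less than $2m-1$ and zero in degree $2m-1$.
So the pairing \eqref{pd} vanishes for $0<k<2m-1$, and $L$ is a $\QQ$-homology sphere.
By \eqref{stalk}, this contradicts the choice of $\Sigma$.
Hence $Y$ is rationally smooth.
Then $\Omega_Y^{[\bullet]}\cong\calK_Y\cong\CC_Y$, which proves \eqref{mb}.

It remains to consider a normal hypersurface $Y=D\subseteq X$.
The logarithmic residue gives an exact sequence of complexes
\begin{equation}\label{residue}
0\to\Omega_X^\bullet\to\Omega^\bullet(\log D)\to\Omega_D^{[\bullet]}[-1]\to0.
\end{equation}
This is a special case of a result of Aleksandrov \cite{Ale90}, and it can be seen as follows.
The sequence is exact on the complement of $\Sing D$, which has codimension at least $3$ in $X$.
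Apply the direct image under the inclusion $i$ of this complement.
By Hartogs' theorem this recovers the first two terms of \eqref{residue}, and by definition it recovers the third.
Exactness is preserved because $\RR^1i_*\calO=0$ in codimension at least $3$ \cite{Sch61}.

On the other hand, Grothendieck's theorem gives
\begin{equation}\label{gro}
\Omega_X^\bullet(*D)/\Omega_X^\bullet\cong\RR\Gamma_D\CC_X[1]\cong\calK_D[-1].
\end{equation}
By \eqref{residue} and \eqref{gro}, the logarithmic comparison theorem implies \eqref{ma}.
Conversely, assume \eqref{mb} and let $f$ be a local equation of $D$.
At a point of $D$, both sides of \eqref{lct} then have one-dimensional cohomology in degrees $0$ and $1$, and none in other degrees.
The logarithmic forms $1$ and $df/f$ have nonzero classes on the right-hand side, so \eqref{lct} is a quasi-isomorphism.
This completes the proof of Theorem~\ref{main}.

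We record that, by \eqref{gro} alone,
\begin{equation}\label{circle}
\calH^\bullet(\Omega_X^\bullet(*D))_x=\CC\cdot1\oplus\CC\cdot df/f
\end{equation}
for all $x\in D$ if $D$ is rationally smooth.

\section{Invariant forms}\label{inv}

Suppose that a germ $(Y,0)$, or a pair of germs $(X,D,0)$, is invariant under a diagonal $\CC^*$-action with generating vector field $\xi$.
Write $\phi_\theta$ for the action of $\exp(i\theta)$.
By Cartan's formula, the operator
\[
\frac{i}{2\pi}\int_0^{2\pi}(\theta-\pi)\,\phi_\theta^*\iota_\xi\,d\theta
\]
is a homotopy between the identity and averaging over the circle.
So the cohomology of each of $\Omega_{Y,0}^{[\bullet]}$, $\Omega^\bullet(\log D)_0$, and $\Omega_X^\bullet(*D)_0$ is computed by the subcomplex of invariant forms.
We use this standard fact in all three proofs below.

\begin{proof}[Proof of Theorem~\ref{iso}]
We may assume that $Y$ is singular.
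Suppose first that the comparison theorem holds.
By Theorem~\ref{main}, the link $L$ is a $\QQ$-homology sphere and $\calH^n(\Omega_Y^{[\bullet]})=0$.
By Corollary~\ref{exact}, only the case of a hypersurface remains.
There the logarithmic comparison theorem holds, and the Wang sequence shows that $1$ is not an eigenvalue of the monodromy \cite[\S8]{Mil68}.
So $Y$ is quasihomogeneous by \cite[Thm.~2(a)]{Sch10}.

Conversely, let $Y$ be a quasihomogeneous affine variety whose link $L$ is a $\QQ$-homology sphere.
By Theorem~\ref{main}, it suffices to show that every invariant holomorphic $p$-form $\alpha$ on $Y^\circ$ with $p\ge1$ is zero.
The quotient $E:=Y^\circ/\CC^*=L/S^1$ is a projective orbifold.
By the Gysin sequence, its rational cohomology is spanned by the powers of an ample class.
Hodge theory on orbifolds \cite[\S1]{Ste77} then shows that $E$ has no nonzero holomorphic forms of positive degree.
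In other words, an invariant form of positive degree vanishes as soon as it is annihilated by $\iota_\xi$.

For $p\ge2$, we apply this first to $\iota_\xi\alpha$ and then to $\alpha$, and obtain $\alpha=0$.
For $p=1$, it follows that $d\alpha=0$.
The invariant function $\iota_\xi\alpha$ is constant, and $2\pi i\,\iota_\xi\alpha$ is the period of $\alpha$ along an $S^1$-orbit.
This period vanishes because $H^1(L;\CC)=0$.
So again $\alpha=0$.
\end{proof}

For hypersurfaces, this argument derives all of Theorem~\ref{known} from the case of \cite[Thm.~2]{Sch10} in which $1$ is not an eigenvalue.

\begin{proof}[Proof of Theorem~\ref{lc}]
We may assume that $x=0$ and that $D\subseteq\CC^{n+1}$ is defined by a polynomial which is homogeneous for positive integer weights $w=(w_0,\dots,w_n)$.
By homogeneity, $(\CC^{n+1},D)$ is log canonical everywhere.
Let $A^p$ be the space of invariant logarithmic $p$-forms at $0$.
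Its elements are algebraic forms on $U=\CC^{n+1}\setminus D$.

Compactify $\CC^{n+1}$ to the weighted projective space $\PP:=\PP(1,w)$, with divisor at infinity $H$, and set $B:=\overline D+H$.
For $T_i:=\{x_i=1\}$, the map
\[
\CC^*\times T_i\to\{x_i\ne0\},\quad(t,z)\mapsto t^{-1}\cdot z,
\]
is a finite \'etale cover.
In particular, $(T_i,D\cap T_i)$ is log canonical.
The cover extends to a finite map from $\CC\times T_i$ onto a chart of $\PP$, ramified at most over $H$.
The reduced preimage of $B$ is $\CC\times(D\cap T_i)+\{0\}\times T_i$.
Hence $(\PP,B)$ is log canonical by \cite[Prop.~5.20]{KM98}.
An element of $A^p$ pulls back to $\beta+\gamma\wedge dt/t$, where $\beta$ and $\gamma$ are forms on $T_i$.
So it has at most a logarithmic pole at the general point of each component of $B$.

Let $\widetilde\PP\to\PP$ be a log resolution of $(\PP,B)$ which is an isomorphism over $U$, and set $\widetilde B:=\widetilde\PP\setminus U$.
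By the extension theorem for log canonical pairs \cite[Thm.~1.5]{GKKP11}, a form on $U$ with logarithmic poles at the general points of $B$ has logarithmic poles along $\widetilde B$.
Thus
\begin{equation}\label{ext}
A^p\subseteq H^0(\widetilde\PP,\Omega^p(\log\widetilde B)).
\end{equation}
By \cite[Cor.~3.2.13, 3.2.14]{Del71}, the space on the right consists of closed forms and maps isomorphically onto $F^pH^p(U;\CC)$.
It does not depend on the compactification of $U$, so $\CC^*$ acts on it.
This action is trivial because it is trivial on cohomology.
The forms in this space are closed and have at most simple poles along $D$, so they are logarithmic along $D$.
Hence \eqref{ext} is an equality, and
\[
\calH^p(\Omega^\bullet(\log D))_0=A^p\cong F^pH^p(U;\CC).
\]

In particular, \eqref{lct} is injective on cohomology.
If $D$ is rationally smooth then it is also surjective by \eqref{circle}.
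For normal $D$, the converse is part of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exa}]
Write $f_\varepsilon=C+u^7$, where $C=x_1P+x_2Q+\varepsilon uR$ and
\[
P=y_1^3-y_1^2y_2,\quad Q=y_1y_2^2+y_2^3,\quad R=y_1^2y_2.
\]
These three cubics are linearly independent, and $P$ and $Q$ have no common zero on $\PP^1$.
The Jacobian determinant of $P$ and $Q$ is
\begin{equation}\label{jac}
6y_1y_2(y_1^2+y_1y_2-y_2^2).
\end{equation}
It has four simple zeros, so the pencil spanned by $P$ and $Q$ contains no cube.
The singular locus of $D_\varepsilon$ is the plane $\{y=0,\ u=0\}$.
As it has codimension $2$ in $D_\varepsilon$, this hypersurface is normal.

\emph{Local quasihomogeneity.}
The polynomial $f_\varepsilon$ is homogeneous of degree $7$ if $x_1,x_2,u$ have weight $1$ and $y_1,y_2$ have weight $2$.
This takes care of the origin.
Near a singular point with $x\ne0$, regard $C$ as a family of binary cubics with parameters $(x,u)$.

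Suppose that the central cubic has three distinct roots.
Then its $\GL_2$-orbit is open, and a linear change of $y$ depending holomorphically on $(x,u)$ turns $f_\varepsilon$ into $y_1^3+y_2^3+u^7$.
Otherwise the central cubic is equivalent to $y_1^2y_2$.
The map $(g,s)\mapsto g\cdot(y_1^2y_2+sy_2^3)$ from $\GL_2\times\CC$ to the space of cubics is a submersion at $(1,0)$.
So a change of the same kind turns $f_\varepsilon$ into
\[
y_1^2y_2+s(x,u)y_2^3+u^7,
\]
where $s$ vanishes at the point considered.
The tangent space to the orbit of the central cubic consists of the cubics vanishing at its double root.
As $P$ and $Q$ do not both vanish there, $\del s/\del x_1$ or $\del s/\del x_2$ is nonzero.
So $y_1,y_2,s,u$ are part of a coordinate system.
Both normal forms are quasihomogeneous, the second one with weights $\frac25,\frac15,\frac25,\frac17$.

\emph{The comparison theorem for $\varepsilon=0$.}
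Set $f=f_0$.
The $\CC^*$-action with weights $0$ on $x$, $7$ on $y$, and $3$ on $u$ preserves $D_0$ and fixes every singular point.
We work in the stalks at such a point.
The subgroup $\Gamma\subseteq\CC^*$ of order $7$ fixes $x$, $y$, and $f$, and acts faithfully on $u$.
The $\CC^*$-invariant forms are a direct summand of the $\Gamma$-invariant ones.
So it suffices to show that the $\Gamma$-invariant part of $\Omega^\bullet(*D_0)/\Omega^\bullet(\log D_0)$ is acyclic.

The Koszul complex $(\Omega^\bullet,df\wedge)$ is equivariantly quasi-isomorphic to the Koszul complex of $x_1P+x_2Q$ in the variables $x,y$, tensored with the span of $du,u\,du,\dots,u^5du$.
This span contains no nonzero $\Gamma$-invariants.
Therefore $df\wedge$ is exact on $\Gamma$-invariant holomorphic forms.

Let $\alpha=\varphi/f^k$ be $\Gamma$-invariant, with $\varphi$ holomorphic, $k\ge2$, and $d\alpha$ logarithmic.
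Then $df\wedge\varphi=f\psi$ for a holomorphic form $\psi$, and $df\wedge\psi=0$.
By exactness, we find $\Gamma$-invariant forms $\chi$ and $\eta$ with $\psi=df\wedge\chi$ and $\varphi=f\chi+df\wedge\eta$.
Hence
\[
\alpha+d\left(\frac{\eta}{(k-1)f^{k-1}}\right)=\frac{1}{f^{k-1}}\left(\chi+\frac{d\eta}{k-1}\right).
\]
By induction, $\alpha$ differs by an exact form from a form with a simple pole.
The latter is logarithmic because its differential is $d\alpha$.
This proves the claim.

\emph{Rational smoothness.}
By Theorem~\ref{main}, $D_0$ is rationally smooth.
For $y\ne0$, the map
\[
(x,y,u)\mapsto\left(x+\frac{\varepsilon uR}{|P|^2+|Q|^2}\,(\overline P,\overline Q),\ y,\ u\right)
\]
takes $D_\varepsilon$ bijectively to $D_0$.
It moves $x$ by at most a constant times $|u|$, and $y=0$ implies $u=0$ on both hypersurfaces.
So it extends by the identity to a homeomorphism $D_\varepsilon\to D_0$, and $D_\varepsilon$ is rationally smooth.

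Consequently $\calK_{D_\varepsilon}[4]$ is the intersection complex of the locally irreducible space $D_\varepsilon$.
By \eqref{gro} and the Riemann--Hilbert correspondence, the $\calD$-module $\calO(*D_\varepsilon)/\calO$ is simple near each point of $D_\varepsilon$.
Hence $1/f_\varepsilon$ generates $\calO(*D_\varepsilon)$.

\emph{Failure for $\varepsilon\ne0$.}
Set $f=f_\varepsilon$, and let $\xi$ be the Euler field for the weights $1$ on $x,u$ and $2$ on $y$.
The standard volume form $\omega$ on $\CC^5$ has weight $7$, so $\omega/f$ is an invariant logarithmic form.
By \eqref{circle}, it is exact in $\Omega^\bullet(*D_\varepsilon)_0$.
We show, by the trace argument of \cite[\S2]{Sch10}, that it is not exact in $\Omega^\bullet(\log D_\varepsilon)_0$.

Otherwise it has an invariant logarithmic primitive $\iota_\delta\omega/f$.
Here $\delta$ is a vector field of weight $0$ with $\delta(f)=cf$ for some $c\in\CC$, and
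\[
\omega/f=d(\iota_\delta\omega/f)=(\dv\delta-c)\,\omega/f.
\]
Subtracting $c\xi/7$ from $\delta$, we may assume that
\begin{equation}\label{div}
\delta(f)=0,\quad\dv\delta=1.
\end{equation}
Since $\delta$ has weight $0$, the functions $\delta(x_i)$ and $\delta(u)$ are linear in $(x,u)$, and $\delta(y_i)$ is the sum of a linear form in $y$ and a quadratic form in $(x,u)$.
The terms of degree $0$ in $y$ of the equation $\delta(f)=0$ give $\delta(u)=0$.
So the linear part of $\delta$ has the form
\[
\delta_0=\sum_i\Bigl(\sum_km_{ik}x_k+b_iu\Bigr)\del_{x_i}+\sigma,
\]
where $\sigma$ is a linear vector field in $y$.
The terms of degree $3$ in $y$ give $\delta_0(C)=0$.

The coefficients of $x_1$ and $x_2$ in this last equation show that $\sigma$ preserves the pencil spanned by $P$ and $Q$.
So the vector field induced by $\sigma$ on $\PP^1$ vanishes at the four zeros of \eqref{jac}, and hence identically.
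It follows that $\sigma=\kappa(y_1\del_{y_1}+y_2\del_{y_2})$ and that $(m_{ik})$ is the scalar matrix $-3\kappa$, for some $\kappa\in\CC$.
The coefficient of $u$ now reads
\[
b_1P+b_2Q+3\kappa\varepsilon R=0.
\]
As $\varepsilon\ne0$, this forces $\kappa=0$.
Then $\dv\delta=0$, contrary to \eqref{div}.
So \eqref{lct} is not injective on $\calH^5$ at the origin.
\end{proof}

\end{document}
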